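\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsthm,amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{The Optimal Number of Network Uses and a Faster Algorithm for Multicast in Linear Deterministic Relay Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that $\lceil\log_p(g+1)\rceil$ is exactly the number of network uses needed in the worst case to achieve the multicast capacity of a linear deterministic relay network over $\F_p$ with $g$ destinations. The converse holds for all $p$ and $g$ and for nonlinear schemes. We construct schemes of this length faster than the earlier algorithms do. We also show that the bound is nearly optimal for wired networks, where the best known lower bound on the alphabet size was of order $\sqrt g$. Scalar linear codes can require a field of size $\Omega(g/\log g)$, and arbitrary codes can require an alphabet of size $g^{1-o(1)}$.
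\end{abstract}

\section{Introduction}

Broadcast and interference make it difficult to design codes for wireless relay networks. The \emph{linear deterministic relay network} (LDRN) of Avestimehr, Diggavi and Tse \cite{adt} keeps both effects but replaces the noisy channels by linear maps over a finite field. Its capacity is known. Two remaining questions are how short a capacity--achieving code can be and how quickly it can be found.

An LDRN over $\F_p$, where $p$ is a prime power, has $M$ layers of at most $m$ nodes each. The first layer contains only the source $s$, and the destinations $t_1,\dots,t_g$ lie in layers $K_1,\dots,K_g$. In one use of the network each node sends and receives at most $r$ symbols. We put $n=mr$. The vector $\mathbf x_i$ sent by layer $i$ determines the vector received by layer $i+1$ through
\[
\mathbf y_{i+1}=G_i\mathbf x_i ,
\]
where $G_i$ is a fixed matrix. The multicast capacity is the least of the $g$ unicast capacities, each of which is the minimum rank of a cut \cite{adt}. In a \emph{scheme of rate $R$ with $k$ uses} the source holds one of $p^{kR}$ messages, each relay sends an arbitrary function of its $k$ received vectors, and each destination decodes without error. Necessarily $R\le r$.

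For one destination a single use suffices, and a scheme can be found in polynomial time \cite{af,giz,ts1}. For multicast, Ebrahimi and Fragouli \cite{ef} gave an algebraic construction. Tabatabaei Yazdi and Savari \cite{ts2} reduced the number of uses to $\lceil\log_p(g+1)\rceil$. Their algorithm computes a flow to each destination and then combines the flows in time $O(gMnR(n+R^2+g))$. Soma \cite{soma} used the matrix completion method of \cite{hkm} to lower the total time to $O(gMn^3\log n)$, which is the cost of $g$ flow computations by the algorithm of \cite{giz}.

In this paper we combine the flows in time $O(gMnR^{\omega-1})$. Here $\omega\in(2,3)$ is any constant for which matrices of order $n$ can be multiplied in $O(n^\omega)$ operations. The total time becomes $O(gMn^2R)$ for a deterministic algorithm, which saves a factor of at least $m\log n$, and $\tilde O(Mn^2R^{\omega-2}+gMnR^{\omega-1})$ for a Las Vegas algorithm. We then prove that the number of uses cannot be lowered for any $p$ or $g$. The field size $g+1$ was known to be a threshold for simultaneous matrix completion \cite{hky}, but that problem is more general than multicast and does not address nonlinear or vector codes.

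One might hope to do much better on wired networks. There every field of size at least $g$ suffices, by the result of Jaggi et al.\ \cite{jaggi}. The known lower bounds have order $\sqrt g$ \cite{frt,ll,sun}, and this order is correct at rate two \cite{fs06}. The upper bound has been believed not to be tight \cite{anderson}, and whether $O(\sqrt g)$ always suffices is a long--standing question; see \cite{fs16}. We answer it in the negative, for linear and nonlinear codes alike, by showing that the correct exponent is one. For linear schemes on binary wired networks we determine the number of uses to within one.

Section \ref{sec:uni} treats a unicast session and Section \ref{sec:multi} gives the multicast algorithm. Sections \ref{sec:uses} and \ref{sec:wired} contain the lower bounds and can be read independently of the algorithm.

\section{A single unicast session}\label{sec:uni}

Index the symbols received and sent by a node $v$ by sets $P[v]$ and $Q[v]$, and let $P_i$ and $Q_i$ be the unions of these sets over layer $i$. We regard the message as the received vector of the source, so $|P_1|=R$. A \emph{flow} of rate $R$ to a node $t$ in layer $K$ consists of $R$--element sets $\hat P_i\subseteq P_i$ for $i\le K$ and $\hat Q_i\subseteq Q_i$ for $i<K$ such that
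\begin{enumerate}
\item $|\hat P_i\cap P[v]|=|\hat Q_i\cap Q[v]|$ for every node $v$ in a layer $i<K$,
\item $\hat P_K\subseteq P[t]$,
\item the submatrix $G_i(\hat P_{i+1},\hat Q_i)$ is nonsingular for $i<K$.
\end{enumerate}
By the first property we can match $\hat P_i$ with $\hat Q_i$ inside each node.

\begin{thm}[\cite{giz,ts1}]
If the unicast capacity from $s$ to $t$ is at least $R$, then there is a flow of rate $R$ to $t$.
\end{thm}

Running times count field and word operations, and $\tilde O$ hides polylogarithmic factors. The next lemma adapts known matroid methods to the parameter $R$.

\begin{lem}\label{lem:flows}
Given $R$ not exceeding the multicast capacity, flows of rate $R$ to all destinations can be found in deterministic time $O(gMn^2R)$, or in expected time $\tilde O(Mn^2R^{\omega-2}+gMnR^{\omega-1})$.
\end{lem}

\begin{proof}
For the first bound, fix a destination $t$ in layer $K$ and delete the other nodes of that layer. We use a matroid formulation in the manner of \cite{giz}, on the ground set $\bigcup_{i<K}(Q_i\cup P_{i+1})$. The first matroid is the direct sum of the column matroids of the matrices $[\,G_i\ \ I\,]$. The second is the partition matroid with capacity $R$ on $Q_1$, capacity $|P[v]|$ on $P[v]\cup Q[v]$ for each relay $v$, and capacity $|P_K|-R$ on $P_K$. A set $J$ is a common base exactly when the sets $J\cap Q_i$ and $P_{i+1}\setminus J$ form a flow. Let $J^*$ be a common base.

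Start with $J=P_2\cup\dots\cup P_K$ less $R$ elements of $P_K$, and augment $R$ times along shortest paths. Augmentation enlarges the span of $J$ in both matroids. Thus $J$ always spans the first $K-2$ summands and fills every class other than $Q_1$. It follows that all sets $J\cap Q_i$ and $P_{i+1}\setminus J$ have at most $R$ elements, so $|J^*\setminus J|\le2MR$.

Cunningham \cite{cun} showed that if the optimum is $\rho$ and the current size is $\rho-d$, then some augmenting path has length $O(\rho/d)$. Apply this after restricting to $J\cup J^*$ and contracting $J\cap J^*$. When $d$ augmentations remain, a shortest path therefore has length $O(MR/d)$. Keep each summand row--reduced with respect to $J$. A search then costs $O(Mn^2)$, and a block pivot on $h$ columns of one summand costs $O(n^2h^{\omega-2})$. By concavity an augmentation costs $O(Mn^2(R/d)^{\omega-2})$. The sum over $d\le R$ is $O(Mn^2R)$.

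For the second bound, work in an extension field of polynomial size, with at least $2gMR$ elements. Choose random block diagonal matrices $\Theta_i$, with one $Q[v]\times P[v]$ block per node. Compute $Y_1=I$, $X_i=\Theta_iY_i$ and $Y_{i+1}=G_iX_i$ in time $O(Mn^2R^{\omega-2})$. The existence of a flow to $t$ shows that some $R\times R$ minor of $Y_K(P[t])$ is a nonzero polynomial of degree at most $MR$ in the random entries. So with probability at least $1/2$ every destination has rank $R$. Otherwise we start again.

For each $t$ choose $\hat P_K\subseteq P[t]$ with $Y_K(\hat P_K)$ nonsingular, and work backwards. If $Y_{i+1}(\hat P_{i+1})$ is nonsingular, the Cauchy--Binet formula gives $\hat Q_i$ with $G_i(\hat P_{i+1},\hat Q_i)$ and $X_i(\hat Q_i)$ nonsingular. Applied again, it gives $\hat P_i$ with $\Theta_i(\hat Q_i,\hat P_i)$ and $Y_i(\hat P_i)$ nonsingular. The block structure of $\Theta_i$ forces property 1. Each of these choices is a matroid intersection problem for two matrices with $R$ rows and at most $n$ columns. Harvey's randomized algorithm \cite{harvey} solves it in time $O(nR^{\omega-1})$, and the answer can be checked in time $O(R^\omega)$.
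\end{proof}

\section{A coding scheme for a multicast session}\label{sec:multi}

Since the matrices $G_i$ have entries in $\F_p$, a block of $k$ uses is one use of the same network over $\F=\F_{p^k}$, and flows remain flows. We assume that arithmetic in $\F$ is available.

\begin{thm}\label{thm:alg}
Let $k=\lceil\log_p(g+1)\rceil$. Given flows of rate $R$ to all destinations, a linear multicast scheme of rate $R$ with $k$ uses can be constructed deterministically in time $O(gMnR^{\omega-1})$. Including the computation of the flows, both bounds of Lemma \ref{lem:flows} hold for the whole construction.
\end{thm}

We keep the invariant of \cite{ts2} but process up to $R$ transmitted symbols together. The recursive postponement of updates follows an idea of \cite{harvey}.

\subsection*{The invariant}

Let $P_i^l,Q_i^l$ be the flow to $t_l$. Let $Y_i$ have as rows the global coding vectors of the symbols received in layer $i$. We store only the rows that belong to some flow, and we require $Y_i(P_i^l)$ to be nonsingular whenever $i\le K_l$. This holds for $Y_1=I$, and for $i=K_l$ it allows $t_l$ to decode.

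Suppose that it holds in layer $i$. For each $l$ with $K_l>i$ put $F_l=G_i(P^l_{i+1},Q_i)$. Let $X_l$ be the $|Q_i|\times R$ matrix in which each row in $Q_i^l$ equals its matched row of $Y_i$ and all other rows are zero. Then $H_l=F_lX_l$ is nonsingular. We will overwrite the rows of all the $X_l$ with common coding vectors while keeping every $H_l$ nonsingular. At the end $H_l=Y_{i+1}(P^l_{i+1})$, which gives both the invariant and the stored rows for the next layer.

\subsection*{Processing a batch}

For a node $v$, select from its stored rows of $Y_i$ a basis $B$ of their span. This takes time $O(rR^{\omega-1})$. Split $Q[v]$ into batches of at most $R$ elements. For a batch $J_0$, let $Z_l$ consist of the rows of $B$ followed by the rows $X_l(J_0)$ as they are when the batch begins. It has at most $2R$ rows. For $J\subseteq J_0$ define
\[
T_l(J)=Z_lH_l^{-1}F_l(J),
\]
where $F_l(J)$ consists of the columns in $J$ and $H_l$ has its current value. The following procedure receives the tables $T_l(J)$ and chooses the rows in $J$ as combinations of the rows of $B$.

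Suppose first that $J=\{j\}$. Replacing $X_l(j)$ by $\theta B$ multiplies $\det H_l$ by
\[
1+\bigl(\theta B-X_l(j)\bigr)H_l^{-1}F_l(j).
\]
This is an affine function of $\theta$ whose coefficients can be read from $T_l(j)$. It is not identically zero, since $X_l(j)$ lies in the span of $B$. Choose the coordinates of $\theta$ in order. Each nonconstant function excludes one value of the last coordinate on which it depends. As $|\F|>g$, we obtain in time $O(gR)$ a vector $\theta$ at which no function vanishes.

If $|J|>1$, split $J$ into halves $J_1,J_2$ and call the procedure on $J_1$. The resulting change in $X_l(J_1)$ is $E_lZ_l$ for a known matrix $E_l$, so $H_l$ changes by $F_l(J_1)E_lZ_l$. By the Woodbury identity the new table for $J_2$ is
\[
T_l(J_2)-T_l(J_1)\bigl(I+E_lT_l(J_1)\bigr)^{-1}E_lT_l(J_2).
\]
The inverse exists because the old and new $H_l$ are both nonsingular. Compute these tables in total time $O(gR|J|^{\omega-1})$ and call the procedure on $J_2$.

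\subsection*{Running time}

Since $\omega>2$, the recursion for a batch costs $O(gR^\omega)$. So do the computation of the initial tables and the explicit update of the $H_l$ after the batch. A layer has at most $m\lceil r/R\rceil\le2n/R$ batches, and Theorem \ref{thm:alg} follows. \qed

\medskip
Any faster flow algorithm can be substituted. For example, the matroid intersection algorithm of Hamada \cite{hamada} is preferable to the deterministic part of Lemma \ref{lem:flows} when $M$ and $m$ are small and $R$ is large.

\section{Number of network uses to achieve capacity}\label{sec:uses}

\begin{thm}\label{thm:exact}
For every prime power $p$ and every $g\ge1$ there is a three--layer LDRN over $\F_p$ with $g$ destinations whose capacity can be achieved with $k$ uses only if $p^k>g$. Hence the worst--case number of uses is exactly $\lceil\log_p(g+1)\rceil$, whether or not nonlinear schemes are allowed.
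\end{thm}

\begin{proof}
The source sends $w_0,\dots,w_{g-1}$. For each $a$ there is a relay that hears $w_a$ and sends one symbol $x_a$. For each pair $a<b$ there is a relay that hears $w_a-w_b$ and sends one symbol $x_{ab}$. The destinations are indexed by the residues $l$ modulo $g$. The involution $a\mapsto l-a$ divides the indices into singletons and pairs. Destination $t_l$ hears $x_a$ for each singleton $\{a\}$, and it hears $x_{ab}$ and $x_a-x_b$ for each pair $a<b$.

To serve $t_l$ alone, let $x_a=w_a$ for its singletons, and let $x_a=w_a$, $x_b=0$, $x_{ab}=w_a-w_b$ for its pairs. Then $t_l$ recovers all $g$ symbols. The capacity is therefore $g$.

Consider a scheme of rate $g$ with $k$ uses, and put $A=\F_p^k$. The source must map its messages bijectively onto $A^g$, so every destination must distinguish any two values of $w\in A^g$. Write $x_a=f_a(w_a)$, fix $\delta\in A\setminus\{0\}$, and put
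\[
c_a=f_a(\delta)-f_a(0).
\]
If $c_a=0$, then $t_{2a}$ cannot distinguish $w=0$ from the vector with $\delta$ in position $a$ and zeros elsewhere. If $c_a=c_b$ with $a<b$, compare $w=0$ with the vector that has $\delta$ in positions $a$ and $b$ and zeros elsewhere. Both $x_{ab}$ and $x_a-x_b$ are unchanged, so $t_{a+b}$ cannot distinguish them. Thus the $c_a$ are $g$ distinct nonzero elements of $A$, and $p^k>g$.
\end{proof}

\section{Wired networks}\label{sec:wired}

A wired network is a directed acyclic multigraph with unit capacity edges. If $R$ is the least min--cut from the source to a destination, a \emph{solution} over an alphabet of size $q\ge2$ delivers one of $q^R$ messages using one symbol per edge. After subdividing edges the network is an LDRN over any $\F_p$, and a capacity--achieving scheme with $k$ uses is a solution with $q=p^k$. A solution is \emph{vector linear} if the alphabet is a vector space and all maps are linear, and \emph{scalar linear} if that space has dimension one.

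\begin{thm}\label{thm:wired}
Let $h\ge2$ and $N\ge4$ be integers. There are wired networks with
\begin{enumerate}
\item[(a)] $2^h-1$ destinations and no vector linear solution over $\F_2^k$ for $k<h$;
\item[(b)] $O(N\log N)$ destinations and no scalar linear solution with $q\le N$;
\item[(c)] $O(N\log^4N)$ destinations and no vector linear solution with $q\le N$;
\item[(d)] $N2^{O(\sqrt{\log N})}$ destinations and no solution of any kind with $q\le N$.
\end{enumerate}
\end{thm}

By (a) and \cite{jaggi}, for $g\ge3$ the worst--case number of uses for linear schemes on binary wired networks lies between $\lfloor\log_2(g+1)\rfloor$ and $\lceil\log_2g\rceil$. By (d), arbitrary schemes over any $\F_p$ can need $\log_pg-O(\sqrt{\log g})$ uses. We do not know whether the factors multiplying $N$ in (b)--(d) can be replaced by constants. The networks in these three parts are obtained by random choice, and the one in (d) is extremely large.

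In the constructions each named symbol travels on a single edge, into a node that feeds all users of that symbol. The source has exactly $R$ outgoing edges, so in a solution we may identify the message with the symbols on them.

\subsection*{Linear schemes over the binary field}

The network for (a) is modeled on the matroids called spikes \cite{oxley}. The source sends $w,u_1,\dots,u_h$. An encoder computes $v_i$ from $u_i$ and $w$ for each $i$, and a last encoder computes $z$ from $v_1,\dots,v_h$. For each nonempty $S\subseteq\{1,\dots,h\}$ a destination hears $z$, the $u_i$ with $i\in S$, and the $v_i$ with $i\notin S$. Its min--cut is $h+1$, since $w$ can be routed to $z$ through any $v_i$ with $i\in S$.

In a linear solution over $\F_2^k$ write $v_i=\alpha_iu_i+\beta_iw$ and $z=\sum_i\gamma_iv_i$. Each $\alpha_i$ is invertible, because a destination with $i\notin S$ must decode when only $u_i$ is nonzero. Fix $w\ne0$. If $k<h$, the vectors $\gamma_i\beta_iw$ are linearly dependent, so they sum to zero over some nonempty set $S$. Take $u_i=0$ for $i\in S$ and $u_i=\alpha_i^{-1}\beta_iw$ otherwise. The destination for $S$ hears only zeros, a contradiction. \qed

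\subsection*{Networks from cycles in a graph}

A \emph{packing} in a loopless multigraph $\Gamma$ is a set of vertex--disjoint cycles. A \emph{cycle system} is a graph $\Gamma$ with a list of packings, and the cycles in them are called \emph{listed}. A \emph{labeling} over an alphabet $A$ gives each oriented edge $e$ a nonempty set $\Pi_e$ of permutations of $A$, and gives the reversed edge the set of inverses. For a walk $W=e_1\cdots e_j$ put $\Pi_W=\Pi_{e_j}\cdots\Pi_{e_1}$. The labeling is \emph{valid} if, for every listed cycle $C$, no member of $\Pi_C$ has two fixed points. This condition does not depend on the starting vertex or direction of $C$.

The next construction extends the swirl network of \cite{sun} from one cycle to an arbitrary graph. Its scalar linear solutions correspond to gain graphs \cite{zas}.

\begin{lem}\label{lem:network}
For a cycle system with $g$ packings and maximum degree $\Delta$ there is a wired network with at most $g+4\Delta$ destinations with the following property. Any solution over $A$ gives a valid labeling in which, for all $x,y\in A$, each $\Pi_e$ has a member that takes $x$ to $y$. If the solution is linear, then $\Pi_e=\{x\mapsto\gamma_ex+a:a\in A\}$ for an invertible linear map $\gamma_e$.
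\end{lem}

\begin{proof}
The source sends a symbol $w_v$ for each vertex $v$. For each edge $e=(v,v')$, oriented arbitrarily, an encoder computes $f_e(w_v,w_{v'})$. The destination of a packing hears $f_e$ for the edges on its cycles and $w_v$ for the vertices not on them. Next color the edges properly with at most $2\Delta$ colors, and add two destinations for each color. Both hear $f_e$ for the edges of that color. One also hears all $w_v$ except those at the heads of these edges, and the other hears all $w_v$ except those at their tails. Every min--cut equals the number of vertices. For a packing this is seen by orienting each cycle and routing $w_v$ through the edge that leaves $v$.

In a solution the added destinations force $f_e$ to be bijective in each argument. Define $\pi_{e,a}$ by $f_e(x,\pi_{e,a}(x))=a$ and put $\Pi_e=\{\pi_{e,a}:a\in A\}$. Two fixed points of a member of $\Pi_C$ would give two assignments to the vertices of $C$ with the same values $f_e$ along $C$. Extending them identically to the other vertices gives two messages that a destination confuses. The remaining assertions follow from the definition of $\pi_{e,a}$.
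\end{proof}

\subsection*{Scalar linear codes}

In a scalar linear solution each $\gamma_e$ is a nonzero scalar. Let $\gamma(C)$ be the product of these scalars around an oriented cycle $C$. Validity requires $\gamma(C)\ne1$ for each listed cycle.

To prove (b), put $g=\lceil33N\ln N\rceil$ and $[g]=\{1,\dots,g\}$. For each nonempty $S\subseteq[g]$ take $8N$ oriented cycles, called \emph{rings of type $S$}. Initially all rings are disjoint, and each has $2g$ pairwise disjoint marked edges. For $l\in S$ define
\[
S^l=([g]\setminus S)\cup\{l\}.
\]
Then $(S^l)^l=S$, $S^l\neq S$ and $S\cap S^l=\{l\}$.

For each $l$ and each unordered pair $\{S,S^l\}$, independently, order the rings of the two types at random and group them into $4N$ quadruples $(a,b,a',b')$. Here $a,a'$ have type $S$ and $b,b'$ have type $S^l$. Glue $a$ to $b$, $b$ to $a'$, and $a'$ to $b'$, each time by identifying two unused marked edges. Give the identified edges opposite directions in the first and third gluing and the same direction in the second. A ring belongs to at most $g$ quadruples, so there are enough marked edges. The resulting graph has maximum degree three.

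Two rings whose types both contain $l$ can meet only at a gluing made for $l$, because the types of rings glued for $l'$ intersect exactly in $\{l'\}$. Hence the quadruples for $l$ are vertex--disjoint, and within a quadruple the rings meet only as prescribed. Deleting the three glued edges from a quadruple leaves a cycle $C$ with
\[
\gamma(C)=\frac{\gamma(a)\gamma(b)}{\gamma(a')\gamma(b')}.
\]
These cycles form the $l$th packing.

Fix $q\le N$ and a function $\gamma$ from the rings to $\F_q^*$, and reveal the quadruples one at a time. For each of the first $2N$ quadruples of a pair, at least $4N$ rings of each type remain. If we drew with replacement, $\gamma(a)\gamma(b)$ and $\gamma(a')\gamma(b')$ would be independent and identically distributed, and so equal with probability at least $1/N$. A ring would be repeated with probability at most $1/(2N)$. Thus $\gamma(C)=1$ has conditional probability at least $1/(2N)$.

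There are $g2^{g-2}$ choices of $l$ and a pair. So the probability that $\gamma(C)\ne1$ for all listed cycles is at most $\exp(-g2^{g-2})$. There are at most $N^{8N2^g}$ choices of $(q,\gamma)$. Since $g>32N\ln N$, some outcome excludes all of them. Lemma \ref{lem:network} now gives (b). \qed

\subsection*{Three lemmas on permutations}

For (c) and (d), let $A=\{1,\dots,q\}$ with $2\le q\le N$, and put $\lambda=\log_2N$. For a set $\Pi$ of permutations let $D(\Pi)$ be the group generated by all $\pi^{-1}\pi'$ with $\pi,\pi'\in\Pi$. A \emph{$b$--coset} is a coset of a transitive group of order at least $q^b$. This property is preserved by inversion and by multiplication by a permutation on either side. A labeling is \emph{$b$--rich} if every $\Pi_e$ is a $b$--coset.

\begin{lem}\label{lem:long}
Let $\Pi_1,\dots,\Pi_j$ be nonempty sets of permutations. Suppose that for at least $N!$ indices $i$ the group $D(\Pi_i)$ is transitive of order at least $q^b$. Then $\Pi_j\cdots\Pi_1$ contains a $b$--coset.
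\end{lem}

\begin{proof}
Put $S_i=\Pi_j\cdots\Pi_{i+1}$. As $i$ decreases, $|S_i|$ never falls and rises fewer than $N!$ times. So $|S_i\Pi_i|=|S_i|$ for one of the given indices. Then $S_i\pi=S_i\Pi_i$ for all $\pi\in\Pi_i$, and $S_i\Pi_i$ is invariant under right multiplication by $D(\Pi_i)$. It therefore contains a $b$--coset, and so does the whole product.
\end{proof}

\begin{lem}\label{lem:cosets}
Let $S_1,\dots,S_h$ be $b$--cosets such that for $i\neq j$ each member of $S_i$ agrees with each member of $S_j$ in at most one point. Then $h<2q/b$.
\end{lem}

\begin{proof}
A random member of $S_j$ agrees with any fixed permutation in one point on average. So for $i\ne j$ all the agreements are exactly one. Let $P_\sigma$ be the real permutation matrix of $\sigma$ and $\mathbf J$ the all--ones matrix. The spaces
\[
V_i=\operatorname{span}\{P_\sigma-\mathbf J/q:\sigma\in S_i\}
\]
are then pairwise orthogonal in the trace inner product. They lie in the $(q-1)^2$--dimensional space of matrices with zero row and column sums. It suffices to prove $\dim V_i\ge bq/2$. For this we show that the matrices of a transitive group $D$ of order at least $q^b$ span a space of dimension at least $1+bq/2$.

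That dimension equals the dimension of the span of the functions $\nu\mapsto\phi(\nu x)$ on $D$, where $x\in A$ and $\phi:A\to\mathbb R$. Choose points $x_1,x_2,\dots$, each moved by some element of $D$ that fixes the earlier points, until only the identity fixes them all. At least $b$ points are chosen, since $|D|\ge q^b$. Let $U_j$ be spanned by the constants and the functions belonging to $x_1,\dots,x_j$.

By transitivity the functions belonging to $x_j$ form a space of dimension $q$. Take $\eta\in D$ that fixes $x_1,\dots,x_{j-1}$ and moves $x_j$. If $\nu\mapsto\phi(\nu x_j)$ lies in $U_{j-1}$, then $\phi(\nu x_j)=\phi(\nu\eta x_j)$ for all $\nu$. Thus $\phi$ is constant on the components of a fixed graph on $A$ that has no isolated vertex. Such $\phi$ form a space of dimension at most $q/2$. Hence $\dim U_j\ge\dim U_{j-1}+q/2$, and $\dim U_0=1$.
\end{proof}

\begin{lem}\label{lem:gens}
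Every permutation group $D$ on $A$ has a subgroup with $O(\lambda)$ generators and the same orbits on $A\times A$.
\end{lem}

\begin{proof}
Suppose that a subgroup $H$ has $d$ more orbits on $A\times A$ than $D$ has. At least $d$ of its orbits fill at most half of their $D$--orbit. A random element of $D$ moves a given point out of such an orbit with probability at least $1/2$. So adjoining a suitable element to $H$ merges at least $d/2$ orbits with other orbits, and lowers $d$ by at least $d/4$. Start from the trivial group, for which $d<q^2$.
\end{proof}

\subsection*{The butterfly gadget}

Choose $L$ with $N^2\le2^L<2N^2$. The \emph{core} has the vertices $(\epsilon,j,x)$ with $\epsilon\in\{+,-\}$, $0\le j\le L$ and $x\in\{0,1\}^L$. Join $(\epsilon,j-1,x)$ to $(\epsilon,j,x')$ if $x$ and $x'$ agree outside coordinate $j$. For each $u\in\{0,1\}^L$ join $(+,L,u)$ to $(-,L,u)$ by a \emph{middle edge} $e_u$.

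For $s,t,u\in\{0,1\}^L$ let $W(s,u,t)$ be the path from $(+,0,s)$ to $(-,0,t)$ that climbs to $e_u$, crosses it, and descends. At level $j$ it visits $(+,j,u_1\cdots u_js_{j+1}\cdots s_L)$ and the corresponding vertex on the other side, with $t$ in place of $s$. If $u$ and $u'$ first differ in coordinate $j$, then $W(s,u,t)$ and $W(s,u',t)$ coincide below level $j$ and are disjoint from level $j$ on. Their symmetric difference is a cycle $C(s,t,u,u')$ through $e_u$ and $e_{u'}$.

The core has maximum degree four, so each vertex lies on at most $18$ paths with two edges. Greedily partition all these paths into $c\le52$ nonempty classes, each consisting of vertex--disjoint paths. Using new edges, string the members of class $i$ together into one oriented path $W_i$. The core together with these new edges is the \emph{gadget}. Every core edge lies on some $W_i$, and any two adjacent core edges lie on a common $W_i$.

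\begin{lem}\label{lem:gadget}
Let $b\ge1$ and $\kappa\ge2$. There is a cycle system on the gadget with $O(\kappa N\lambda^4)$ packings such that every valid $b$--rich labeling, over any alphabet of size $2\le q\le N$, has $|D(\Pi_{W_i})|\ge q^{\kappa b}$ for some $i$. The implied constant is absolute.
\end{lem}

\begin{proof}
Call a $b$--rich labeling \emph{small} if all the groups $H_i=D(\Pi_{W_i})$ have order less than $q^{\kappa b}$. For a small labeling write $\Pi_e=\pi_eD_e$, with inverse representatives $\pi_e$ on reversed edges. Let $S(s,u,t)$ be the product along $W(s,u,t)$ in which the middle edge contributes $\Pi_{e_u}$ and every other edge $e$ contributes only $\pi_e$. It is a $b$--coset.

Call $(s,t,u,u')$ a \emph{conflict} if $u\ne u'$ and some $\sigma\in S(s,u,t)$ and $\sigma'\in S(s,u',t)$ agree in two points. In that case $\sigma'^{-1}\sigma$ is conjugate to a member of $\Pi_{C(s,t,u,u')}$, so the labeling is invalid if this cycle is listed. We will list a conflict of every small labeling.

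\medskip\noindent\textbf{Density of conflicts.}
For fixed $s,t$, Lemma \ref{lem:cosets} shows that the graph of conflicting pairs $u,u'$ has independence number less than $2N/b$. By Tur\'an's theorem a uniformly random quadruple is a conflict with probability at least
\[
\frac b{2N}-2^{-L}\ge\frac b{4N}.
\]

\noindent\textbf{Number of conflict sets.}
We describe the set of conflicts with $O(2^L\kappa b\lambda^3)$ bits. First record $q$ and the groups $H_i$. Each has at most $\log_2N!$ generators, so this takes $O(N^2\lambda^2)$ bits.

Let $X$ be the set of permutations that conjugate a transitive subgroup of some $H_i$ into some $H_j$. By Lemma \ref{lem:gens} we may take that subgroup to have $O(\lambda)$ generators. The conjugating permutation is determined by these generators, their conjugates, and the image of one point. Therefore $\log_2|X|=O(\kappa b\lambda^2)$.

For a vertex $v$ on $W_i$ let $\tau_{i,v}$ be the product of the $\pi_e$ along $W_i$ from its start to $v$. If $e=(v,v')$ lies on $W_i$, in either direction, then
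\[
\tau_{i,v'}=\pi_e\tau_{i,v}\qquad\text{and}\qquad\tau_{i,v}^{-1}D_e\tau_{i,v}\subseteq H_i .
\]
The inclusion follows by varying only the factor of $e$ in $\Pi_{W_i}$. If $e$ also lies on $W_j$, it follows that $\tau_{j,v}^{-1}\tau_{i,v}\in X$.

Fix for each core edge $e$ an index $i(e)$ with $e$ on $W_{i(e)}$. Fix for each vertex $v$ an incident core edge $e(v)$, and put $\tau_v=\tau_{i(e(v)),v}$. For a core edge $e$ at $v$, the edges $e$ and $e(v)$ lie on a common $W_j$. Hence
\[
x_{e,v}=\tau_{i(e),v}^{-1}\tau_v
\]
is a product of two members of $X$. For every core edge $e=(v,v')$ replace $\Pi_e$ by $\tau_{v'}^{-1}\Pi_e\tau_v$, and change $\pi_e$ in the same way. This does not alter the conflicts. The new set and its representative are
\[
x_{e,v'}^{-1}D'_e\,x_{e,v}\qquad\text{and}\qquad x_{e,v'}^{-1}x_{e,v},
\]
where $D'_e$ is a subgroup of $H_{i(e)}$. The conflicts depend on $D'_e$ only through its orbits on $A\times A$. By Lemma \ref{lem:gens} these are specified by $O(\lambda)$ members of $H_{i(e)}$. So each of the $O(2^L\lambda)$ core edges needs $O(\kappa b\lambda^2)$ bits, as claimed.

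\medskip\noindent\textbf{Choice of packings.}
Sample $T=\lceil C_02^L\kappa N\lambda^3\rceil$ independent uniform quadruples, where $C_0$ is a large constant, and list the cycles of those with $u\ne u'$. A given conflict set is missed with probability at most $e^{-Tb/(4N)}$. By the union bound, all the conflict sets are hit with probability more than $1/2$.

A vertex lies on a sampled cycle with probability at most $2\cdot2^{-L}$. By the Chernoff bound, with probability more than $1/2$ no vertex lies on more than $4T2^{-L}$ listed cycles. Fix an outcome with both properties. Each cycle has $O(\lambda)$ vertices, so greedy coloring divides the cycles into $O(\lambda T2^{-L})=O(\kappa N\lambda^4)$ packings.
\end{proof}

\subsection*{Vector linear codes}

Apply Lemma \ref{lem:network} to the system of Lemma \ref{lem:gadget} with $b=1$ and $\kappa=2$. A linear solution would give a valid $1$--rich labeling in which every $D(\Pi_{W_i})$ is the group of translations of the alphabet. That group has order $q<q^2$, a contradiction. This proves (c). \qed

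\subsection*{Arbitrary codes}

For a nonlinear solution the gadget need not give a contradiction, but it does produce a larger group. We use this to force richer and richer labelings until no permutation group is large enough.

Put $\kappa=2^{\lceil\sqrt\lambda\rceil}$, and let $g_0=O(\kappa N\lambda^4)$ bound the number of packings in Lemma \ref{lem:gadget}. Say that a cycle system \emph{excludes $b$} if it has no valid $b$--rich labeling for any $2\le q\le N$. For $b\ge N$ a single edge with no packings excludes $b$, since $q!<q^N$.

\begin{lem}\label{lem:step}
If a system with $g$ packings and maximum degree at most $56$ excludes $\kappa b$, then a system with at most $cg+g_0$ packings and maximum degree at most $56$ excludes $b$.
\end{lem}

\begin{proof}
Take disjoint copies $\Gamma_1,\dots,\Gamma_c$ of the given system. For each tuple $(e_1,\dots,e_c)$, where $e_i$ is an edge of $\Gamma_i$, take $c\cdot N!$ new copies of the gadget with the packings of Lemma \ref{lem:gadget}. Replace each edge $e$ of $\Gamma_i$ by a path that runs in turn through the paths $W_i$ of all gadgets whose tuple has $e_i=e$. Use new edges for the connections. For each $i$, a gadget vertex meets at most one edge of such a path outside the core, so its degree is at most $4+c\le56$.

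The paths that replace different edges of one $\Gamma_i$ are internally disjoint. Hence the packings of $\Gamma_i$ remain packings, and the $c$ copies contribute $cg$ of them. The gadgets are vertex--disjoint, so all their packings can be merged into $g_0$ packings.

Suppose that the new system has a valid $b$--rich labeling. Call an edge of $\Gamma_i$ \emph{good} if the product along its replacing path contains a $\kappa b$--coset. Each gadget has an index $i$ for which $D(\Pi_{W_i})$ has order at least $q^{\kappa b}$. This group is transitive, since it contains a conjugate of the group of an edge. Among the gadgets of one tuple, some index $i$ occurs at least $N!$ times. Lemma \ref{lem:long} then shows that $e_i$ is good.

Thus every tuple contains a good edge, and so in some $\Gamma_i$ all edges are good. Choosing a $\kappa b$--coset for each of them gives a valid $\kappa b$--rich labeling of $\Gamma_i$, a contradiction.
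\end{proof}

Start with $b=\kappa^{\lceil\sqrt\lambda\rceil}\ge N$ and apply Lemma \ref{lem:step} a total of $\lceil\sqrt\lambda\rceil$ times. We obtain a system $\Gamma$ that excludes $1$ and has at most
\[
52^{\lceil\sqrt\lambda\rceil}g_0=N2^{O(\sqrt{\log N})}
\]
packings. Subdivide each edge of $\Gamma$ into $N!$ edges and apply Lemma \ref{lem:network}. A solution with $q\le N$ gives a valid labeling of the subdivided graph in which each $D(\Pi_e)$ is transitive, and hence has order at least $q$. By Lemma \ref{lem:long}, the product along each original edge contains a $1$--coset. These cosets form a valid $1$--rich labeling of $\Gamma$, which is impossible. This proves (d) and completes the proof of Theorem \ref{thm:wired}. \qed

\end{document}
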